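\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\def\mR{{\mathbb R}}
\def\mS{{\mathbb S}}
\def\mE{{\mathbb E}}
\def\mP{{\mathbb P}}
\def\cE{{\mathcal E}}
\def\cK{{\mathcal K}}
\def\cN{{\mathcal N}}
\def\sB{{\mathscr B}}
\def\sS{{\mathscr S}}
\def\1{{\mathbf 1}}
\def\p{\partial}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\eps{\varepsilon}
\def\geq{\geqslant}
\def\leq{\leqslant}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Degenerate chains with stable noise]{Strong Well-posedness and Schauder Estimates for Degenerate Chains with Stable Noise of Any Order}
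\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove strong existence and pathwise uniqueness for a nonlinear chain of $n$ differential equations of which only the first is forced by a multiplicative, non-degenerate $\alpha$-stable noise. The length $n$, the order $\alpha\in(0,2)$ and the spectral measure are arbitrary. The drift is H\"older continuous in the $k$-th variable with exponent larger than $1-\frac{\alpha}{2(1+\alpha(k-1))}$. We also obtain the Schauder estimate for such chains in the full supercritical range. The main tool is a version of the angular dyadic maximum principle of Li and Zhao in which the cones move with the linearized flow.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is devoted to the strong well-posedness of the degenerate system
\begin{equation}\label{eq:SDE}
\begin{cases}
\d X^1_t=F_1(t,X^1_t,\dots,X^n_t)\,\d t+\sigma(t,X_{t-})\,\d Z_t,\\
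\d X^i_t=F_i(t,X^{i-1}_t,\dots,X^n_t)\,\d t,\qquad 2\leq i\leq n,
\end{cases}
\end{equation}
with H\"older continuous drift $F=(F_1,\dots,F_n)$. The state space is $\mR^N=\mR^{d_1}\times\dots\times\mR^{d_n}$. We write $d=d_1$, $\nabla_i=\nabla_{x_i}$, and $\iota z=(z,0,\dots,0)$ for $z\in\mR^d$. The noise $Z$ is a $d$-dimensional $\alpha$-stable process, $\alpha\in(0,2)$, with L\'evy measure
\[
\nu(A)=\int_{\mS^{d-1}}\int_0^\infty\1_A(\rho\omega)\,\frac{\d\rho}{\rho^{1+\alpha}}\,\mu(\d\omega).
\]
The finite measure $\mu$ may be singular and non-symmetric. After a reversal of time, the Kolmogorov equation of \eqref{eq:SDE} reads
\begin{equation}\label{eq:PDE}
\p_tu+\lambda u-Lu-F\cdot\nabla u=h\quad\text{on }(0,T]\times\mR^N,\qquad u(0)=f,
\end{equation}
where
\begin{equation}\label{eq:L}
Lv(x)=\int_{|z|\leq z_0}\Bigl(v(x+\iota\sigma z)-v(x)-\1_{\{\alpha\geq1,\,|z|\leq1\}}\,\sigma z\cdot\nabla_1v(x)\Bigr)\nu(\d z),
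\quad \sigma=\sigma(t,x).
\end{equation}
In this section $z_0=\infty$. Finite values of $z_0$ will appear in the proofs. The $i$-th component fluctuates by about $t^{a_i/\alpha}$ in time $t$, where
\[
a_i:=1+\alpha(i-1).
\]

\medskip

All coefficients are Borel functions, and no regularity in time is required. We work under the following assumptions, with constants $\kappa>0$, $K\geq1$ and exponents $\beta_0,\beta_{ik}\in(0,1]$.
\begin{itemize}
\item[{\bf(A)}] $\int_{\mS^{d-1}}|e\cdot\omega|^\alpha\mu(\d\omega)\geq\kappa$ for all $e\in\mS^{d-1}$.
\item[{\bf(B)}] $|F(t,0)|\leq K$. For $i\geq2$, the function $F_i$ depends only on $(t,x_{i-1},\dots,x_n)$ and is differentiable in $x_{i-1}$. The matrix $\nabla_{i-1}F_i$ is $\beta_0$-H\"older in $x_{i-1}$ with constant $K$, and takes values in a compact convex set $\cE_i$ of $d_i\times d_{i-1}$ matrices of rank $d_i$. Finally, for $1\leq i\leq k\leq n$,
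\[
|F_i(t,x)-F_i(t,x')|\leq K|x_k-x_k'|^{\beta_{ik}}
\]
whenever $x,x'$ differ only in the $k$-th block and $|x_k-x'_k|\leq1$.
\item[{\bf(C)}] $\sigma(t,x)\in\mR^{d\times d}$, $|\sigma|+|\sigma^{-1}|\leq K$ and $|\sigma(t,x)-\sigma(t,x')|\leq K|x-x'|$.
\end{itemize}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,2)$ and $n\geq1$. Assume {\bf(A)}, {\bf(B)}, {\bf(C)} and
\begin{equation}\label{eq:strong}
\beta_{ik}>1-\frac{\alpha}{2a_k},\qquad 1\leq i\leq k\leq n.
\end{equation}
Then for every starting point, \eqref{eq:SDE} has a global strong solution, and pathwise uniqueness holds.
\end{theorem}

The same method gives a Schauder estimate. Below, $\|\cdot\|_s$ is the anisotropic H\"older--Zygmund norm of order $s/a_k$ in $x_k$, and $\|u\|_{T,s}:=\sup_{t\leq T}\|u(t)\|_s$. This norm and the notion of smooth solution are made precise at the end of the section.

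\begin{theorem}\label{thm:schauder}
Let $\alpha\in(0,2)$, $\beta\in(0,1)$, $\alpha+\beta>1$ and $\sigma=I$. Assume {\bf(A)} and {\bf(B)} with $\beta_{1k}\geq\beta/a_k$ for all $k$, and
\begin{equation}\label{eq:weak}
\beta_{ik}>\frac{a_i-\alpha}{a_k},\qquad 1\leq i\leq k\leq n.
\end{equation}
Then for all $\lambda\geq0$, every smooth solution of \eqref{eq:PDE} satisfies
\[
\|u\|_{T,\alpha+\beta}\leq C\bigl(\|f\|_{\alpha+\beta}+\|h\|_{T,\beta}\bigr).
\]
The constant depends only on $T$, the dimensions, the exponents, $\kappa$, $\mu(\mS^{d-1})$, $K$ and the sets $\cE_i$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem \ref{thm:main} applies to Newton's equation $\ddot x=b(t,x)+\dot Z$ for every $\alpha\in(0,2)$, provided that $b$ is H\"older in $x$ with exponent larger than $\frac{2+\alpha}{2+2\alpha}$. The noise may be cylindrical.
\item The proof of Theorem \ref{thm:main} uses only two properties of $\nu$. Near the origin it dominates a stable measure satisfying {\bf(A)}, and $\int_{|z|\leq1}|z|^p\nu(\d z)<\infty$ for all $p>\alpha$. Truncated and tempered stable noises are therefore covered too.
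\item We do not prove that \eqref{eq:strong} is optimal. For $n=1$ it is Priola's condition, and for $\alpha=2$ it would be the Brownian condition of \cite{CHM22}.
\end{enumerate}
\end{remark}

For a single equation with $\alpha\geq1$, Priola \cite{Pri12} proved pathwise uniqueness when the drift is H\"older with exponent larger than $1-\alpha/2$. In the supercritical case $\alpha<1$ the drift has higher order than $L$. That case was treated in \cite{CSZ18} and settled by Chen, Zhang and Zhao \cite{CZZ21}. The corresponding Schauder estimate was proved in \cite{CMP20}, where general spectral measures require $\beta<\alpha$. Li and Zhao \cite{LZ26} recently removed this restriction. For degenerate systems with Brownian noise, strong well-posedness is due to Chaudru de Raynal \cite{CdR17} and Wang and Zhang \cite{WZ16} when $n=2$. Chaudru de Raynal, Honor\'e and Menozzi \cite{CHM22} proved it for all $n$ with $\beta_{ik}>\frac{2k-2}{2k-1}$, and obtained Schauder estimates in \cite{CHM21}.

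Less is known for degenerate systems with jumps. The work closest to Theorem \ref{thm:main} is that of Hao, Wu and Zhang \cite{HWZ20}. They obtained the thresholds \eqref{eq:strong} for $n=2$ and rotationally invariant noise. Their results are stated for $\alpha\in(1,2)$, and the proof uses moments of the heat kernel which are infinite for small $\alpha$. Lower thresholds for certain two-component systems with an autonomous first equation are given in \cite{LMP25}. For longer chains, Marino and Menozzi \cite{MM23} proved weak well-posedness when $\alpha>1$, and gave examples of non-uniqueness below the thresholds \eqref{eq:weak}. The work closest to Theorem \ref{thm:schauder} is Marino's \cite{Mar20}; see also \cite{IS21} for kinetic equations without a force term. In \cite{Mar20} the noise is symmetric, $F_i$ is linear in $x_{i-1}$, and $a_k\beta_{ik}=a_i-\alpha+\beta$ for $i\geq2$. When $\alpha<1$ it is further required that
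\[
\beta<\alpha\qquad\text{and}\qquad 1-\alpha<\frac{\alpha-\beta}{a_n}.
\]
Together with $\alpha+\beta>1$, this forces $\alpha>\sqrt3-1$ for $n=2$, and the lower bound tends to $1$ as $n\to\infty$.

\medskip

Thus, to our knowledge, strong well-posedness of \eqref{eq:SDE} with H\"older drift was open for $n\geq3$ and every $\alpha\in(0,2)$, and also for $n=2$ and small $\alpha$. Our proof starts from the idea of Li and Zhao \cite{LZ26}, which builds on \cite{WZ11}. They cut a dyadic block into conic pieces and restrict each piece to the lines along which the process jumps. A one-dimensional lemma then shows that $L$ damps the piece at its maximum point, where the drift term vanishes. No heat kernel is involved.

In the degenerate case this does not suffice, because $L$ does not damp the pieces near $\{\xi_1=0\}$. Moreover, the coupling between the equations moves frequencies from one piece to another on the time scale of the damping. We therefore let the pieces move with the linearized flow. This flow depends on the random trajectory, so we regard its generator as a control and take the maximum over all controls as well as over $(t,x)$. By the rank condition in {\bf(B)}, every piece is damped exponentially whatever the control, while its deformation costs only a polynomial factor. The resulting estimate also holds for right-hand sides of negative order. It can thus be applied to the equation for the full gradient $\nabla u$, and this leads to Theorem \ref{thm:main}.

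\medskip

It remains to fix the notation. The \emph{spectrum} of a function is the support of its Fourier transform. Put
\[
\Lambda_rx=(r^{a_1}x_1,\dots,r^{a_n}x_n),\qquad |x|_a=\max_i|x_i|^{1/a_i},\qquad \phi_r=(\det\Lambda_r)^{-1}\phi\circ\Lambda_r^{-1}.
\]
Since $a_i\geq 1$, the function $|\cdot|_a$ satisfies the triangle inequality. Let $\chi$ be real, smooth and even, equal to $1$ on $\{|\xi|_a\leq1\}$ and supported in $\{|\xi|_a<2\}$. Set $S_j=\chi(\Lambda_{2^{-j}}D)$, $\Delta_0=S_0$, and $\Delta_j=S_j-S_{j-1}$ for $j\geq1$. For $s\in\mR$ let
\[
\|g\|_s:=\sup_{j\geq0}2^{js}\|\Delta_jg\|_\infty .
\]
The symbol $\|\cdot\|_\infty$ always denotes the supremum norm. For $s>0$, $\|\cdot\|_s$ is equivalent to the usual anisotropic H\"older--Zygmund norm; see \cite{HWZ20}. Bernstein's inequality $\|\nabla_i\Delta_jg\|_\infty\leq C2^{ja_i}\|\Delta_jg\|_\infty$ gives
\begin{equation}\label{eq:bern}
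\|g-S_jg\|_\infty\leq C2^{-js}\|g\|_s\quad(s>0),\qquad
\|\nabla_iS_jg\|_\infty\leq C2^{j(a_i-s)}\|g\|_s\quad(s<a_i),
\end{equation}
and $|g(x+y)-g(x)|\leq C\|g\|_s|y|_a^s$ for $0<s<1$. By writing $\Delta_j(g\tilde g)=\sum_l\Delta_j(S_{(j\vee l)+3}g\cdot\Delta_l\tilde g)$ one gets
\begin{equation}\label{eq:product}
\|g\tilde g\|_{-\gamma}\leq C\|g\|_{-\gamma}\|\tilde g\|_s,\qquad 0<\gamma<s.
\end{equation}

When we speak of a \emph{smooth solution} of \eqref{eq:PDE}, we mean the following. The functions $h,\nabla F,\nabla\sigma$ are bounded and continuous in $x$. The function $u$ and all its spatial derivatives are bounded and continuous, and $u$ is piecewise $C^1$ in $t$. The equation holds at every point, with $\p_t$ the left derivative. None of our constants depends on these qualitative bounds.

\section{Maximum principles}

In this section {\bf(A)}--{\bf(C)} hold and $z_0\in(0,\infty]$ is fixed. Constants may depend on $z_0$.

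\subsection{Dyadic maximum principle on lines and on cones}

The first two lemmas are variants of \cite[Lemmas 2.1 and 2.3]{LZ26}, and the proofs follow that paper. We need them for all $\alpha\in(0,2)$ and at approximate maximum points.

\begin{lemma}\label{lem:1d}
Let $0<b<b'<\infty$. There is $c>0$ such that every $g:\mR\to[-1,1]$ with spectrum in $\{b\leq|\xi|\leq b'\}$ satisfies $\int_0^1(1-g(\rho))\,\d\rho\geq c$.
\end{lemma}

\begin{proof}
Otherwise the integral tends to zero along a sequence of such functions. They are uniformly Lipschitz by Bernstein's inequality, so a subsequence converges locally uniformly and in $\sS'(\mR)$. The limit equals $1$ on $[0,1]$ and has spectrum in $\{b\leq|\xi|\leq b'\}$. It is analytic, hence identically $1$. Its spectrum is then $\{0\}$, which is impossible.
\end{proof}

We shall localize maxima with $\psi(x):=\log(1+|x|^2)$. By {\bf(B)}, $|F(t,x)|\leq C(1+|x|)$. Also $|\psi(x+y)-\psi(x)|\leq2\log(1+|y|)$. Hence
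\begin{equation}\label{eq:psi}
|\nabla\psi|+|F\cdot\nabla\psi|+|L\psi|\leq C.
\end{equation}

\begin{lemma}[Angular dyadic maximum principle]\label{lem:angular}
There are $\delta,c_0,C>0$ with the following property. Let $\zeta\in\mR^d$ with $|\zeta|\geq1\vee z_0^{-1}$. Let $v:\mR^N\to\mR$ be bounded, with compact spectrum contained in
\[
\{\xi:|\xi_1-\zeta|\leq\delta|\zeta|\}\cup\{\xi:|\xi_1+\zeta|\leq\delta|\zeta|\}.
\]
If $\eps>0$ and $v-\eps\psi$ has a global maximum at $x$, then
\[
-Lv(x)\geq|\zeta|^\alpha\Bigl(c_0\|v\|_\infty-C\bigl(\|v\|_\infty-v(x)\bigr)-C\eps\Bigr).
\]
\end{lemma}

\begin{proof}
Take $\delta_0\in(0,1)$ with $\delta_0^\alpha\mu(\mS^{d-1})\leq\kappa/2$, and let $\delta=\delta_0/(2K^2)$. Put $\sigma=\sigma(t,x)$, $e=\sigma^\top\zeta/|\sigma^\top\zeta|$ and $E=\{\omega\in\mS^{d-1}:|e\cdot\omega|\geq\delta_0\}$. Then $\mu(E)\geq\kappa/2$ by {\bf(A)}.

For $\omega\in E$ let $g_\omega(\rho)=v(x+\rho\,\iota\sigma\omega/|\zeta|)$. By Fourier inversion (see \cite[Lemma 2.2]{LZ26}), the spectrum of $g_\omega$ consists of numbers $\xi_1\cdot\sigma\omega/|\zeta|$ with $\xi$ in the spectrum of $v$. Their moduli lie between $\delta_0/K-\delta K=\delta_0/(2K)$ and $2K$. Lemma \ref{lem:1d} gives
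\[
\int_0^1\bigl(\|v\|_\infty-g_\omega(\rho)\bigr)\d\rho\geq c\|v\|_\infty .
\]
Let $V=v-\eps\psi$. Since $\nabla V(x)=0$, the integrand of $-LV(x)$ is non-negative. We keep only the jumps $z=\rho\omega/|\zeta|$ with $\omega\in E$ and $\rho\leq1$, and get
\[
-LV(x)\geq|\zeta|^\alpha\int_E\int_0^1\bigl(v(x)-g_\omega(\rho)-C\eps\bigr)\,\d\rho\,\mu(\d\omega).
\]
The claim follows from these two inequalities and \eqref{eq:psi}.
\end{proof}

\subsection{The linearized flow}

Let $\sB$ be the compact convex set of $N\times N$ block matrices whose $(i,i-1)$ block $B_i$ belongs to $\cE_i$ for $2\leq i\leq n$, and whose other blocks vanish. Let $B^F(t,x)\in\sB$ have the blocks $\nabla_{i-1}F_i(t,x)$, and define
\[
R(t,x,y):=F(t,x+y)-F(t,x)-B^F(t,x)y.
\]
Since $a_i-a_{i-1}=\alpha$,
\begin{equation}\label{eq:scaling}
\Lambda_rB=r^\alpha B\Lambda_r,\qquad B\in\sB.
\end{equation}

A \emph{control} on $[0,\tau_*]$, where $\tau_*\geq1$, is a measurable map $B:[0,\tau_*]\to\sB$. Let $M_B$ solve $M'=BM$, $M(0)=I$. Any product of $n$ elements of $\sB$ is zero, so
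\begin{equation}\label{eq:M}
\det M_B(\tau)=1,\qquad |M_B(\tau)|+|M_B(\tau)^{-1}|\leq C_0\tau_*^{n-1},\qquad \tau\leq\tau_*.
\end{equation}
The set of controls is weak-$*$ compact in $L^\infty$, because $\sB$ is compact and convex. By the Arzel\`a--Ascoli theorem and uniqueness for linear ODEs, the map $B\mapsto M_B$ is continuous from the weak-$*$ topology to the uniform topology. This use of convexity goes back to Delarue and Menozzi \cite{DM10}.

\begin{lemma}\label{lem:obs}
There is $c_1>0$ such that for all $\tau_*\geq1$, all controls $B$ and all $\zeta^0\in\mR^N$ with $|\zeta^0|_a\geq1/2$, the curve $\zeta(\tau)=M_B(\tau)^{-\top}\zeta^0$ satisfies
\[
\int_0^{\tau_*}|\zeta_1(\tau)|^\alpha\,\d\tau\geq2c_1\tau_*.
\]
\end{lemma}

\begin{proof}
We have $\zeta_{i-1}'=-B_i^\top\zeta_i$ and $\zeta_n'=0$, and each $B_i^\top$ is injective. So if $\zeta_1$ vanishes on $[0,1]$, then so do $\zeta_2,\dots,\zeta_n$. Compactness and homogeneity now give $\int_0^1|\zeta_1|^\alpha\d\tau\geq c|\zeta(0)|^\alpha$ for all solutions and all controls. Apply this to $\tilde\zeta_i(\tau)=\tau_*^{i-1}\zeta_i(\tau_*\tau)$. This curve solves the same system with the control $B(\tau_*\cdot)$, and $|\tilde\zeta(0)|\geq|\zeta^0|\geq2^{-a_n}$.
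\end{proof}

\subsection{Maximum principle on moving cones}

Let $L_{t,x}$ be the translation-invariant operator obtained from \eqref{eq:L} by freezing $\sigma$ at $(t,x)$. For a smooth solution $u$, a Schwartz function $\phi$ and $r\in(0,1]$, define the commutators
\begin{align*}
I_{\phi,r}(t,x)&=\int\phi_r(y)\,R(t,x,y)\cdot\nabla u(t,x+y)\,\d y,\\
J_{\phi,r}(t,x)&=\int\phi_r(y)\,\bigl[(L_{t,x+y}-L_{t,x})u(t,\cdot)\bigr](x+y)\,\d y,
\end{align*}
and put
\[
G_{\phi,r}(t,x)=\int\phi_r(y)h(t,x+y)\,\d y+I_{\phi,r}(t,x)+J_{\phi,r}(t,x).
\]

\begin{lemma}\label{lem:moving}
Let $s>0$. There are $j_0\geq1$, $C>0$ and a bounded set $\cK\subset\sS(\mR^N)$, whose elements have spectra in one compact subset of $\mR^N\setminus\{0\}$, with the following property. For every $\lambda\geq0$, every smooth solution $u$ of \eqref{eq:PDE} and every $r=2^{-j}$ with $j\geq j_0$,
\[
\|\Delta_ju\|_\infty\leq\frac14r^s\|u\|_{T,s}+Cr^s\|f\|_s+Cr^\alpha\sup_{\phi\in\cK}\|G_{\phi,r}\|_\infty .
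\]
\end{lemma}

\begin{proof}
We shall choose $\tau_*\geq1$ at the end. Until then, $c$ and $C$ do not depend on $\tau_*$.

\emph{Step 1: the pieces.} Let $\eta=\delta c_1^{1/\alpha}/(C_0\tau_*^{n-1})$. By decreasing $c_1$ we may assume $\eta\leq1$. A smooth even partition of unity at scale $\eta$ gives
\[
\chi-\chi\circ\Lambda_2=\sum_mq_m ,
\]
with at most $C\eta^{-N}$ terms. Each $q_m$ is real and even, and is supported in $\{1/2\leq|\xi|_a\leq2\}$ within distance $\eta$ of two points $\pm\zeta^m$ of this set. Its derivatives of order $l$ are $O(\eta^{-l})$. Therefore its inverse Fourier transform $\phi^m$ is real and even, and $\|\phi^m\|_{L^1}\leq C$. We set
\[
\cK=\{\phi^m\circ M_B(\tau)^{-1}:\ m\text{ arbitrary},\ B\text{ a control},\ \tau\leq\tau_*\}.
\]
By \eqref{eq:M}, this set has the required properties. For $M=M_B(\tau)$ define
\[
P^m_Mg(x)=\int\phi^m(y)\,g(x+\Lambda_rMy)\,\d y .
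\]
This operator has symbol $q_m(M^\top\Lambda_r\xi)$, and $\Delta_j=\sum_mP^m_I$. On the support of the symbol, \eqref{eq:M} gives $|\Lambda_r\xi|\geq c\tau_*^{1-n}$, and so $|\xi|_a\geq c\tau_*^{1-n}/r$. Summing over the blocks $\Delta_lg$ that meet this region, we obtain
\begin{equation}\label{eq:poly}
\|P^m_Mg\|_\infty\leq C\tau_*^{(n-1)s}r^s\|g\|_s .
\end{equation}

\emph{Step 2: the equation for one piece.} Fix $m$ and let $U(t,x,M)=P^m_Mu(t,\cdot)(x)$. For $B\in\sB$, \eqref{eq:scaling} gives
\[
D_BU:=\frac{\d}{\d\theta}\Big|_{\theta=0}U(t,x,\e^{\theta B}M)=r^\alpha\int\phi_r(y)\,By\cdot\nabla u(t,x+y)\,\d y,
\qquad\phi=\phi^m\circ M^{-1}.
\]
Evaluate \eqref{eq:PDE} at $x+y$ and integrate against $\phi_r(y)$. The result is
\begin{equation}\label{eq:U}
\p_tU-r^{-\alpha}D_{B^F(t,x)}U+\lambda U-LU-F\cdot\nabla U=G_{\phi,r}.
\end{equation}
Define the damping rate
\[
p(M):=c_0\bigl(|(M^{-\top}\zeta^m)_1|^\alpha-c_1\bigr)_+ .
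\]
If $\xi$ is in the spectrum of $U(t,\cdot,M)$, then $r\xi_1$ lies within distance $\eta|M^{-1}|\leq\delta c_1^{1/\alpha}$ of one of the points $\pm(M^{-\top}\zeta^m)_1$. Choose $j_0\geq1$ with $2^{j_0}c_1^{1/\alpha}\geq1\vee z_0^{-1}$. Then, whenever $p(M)>0$, Lemma \ref{lem:angular} applies to $U(t,\cdot,M)$ with $\zeta=r^{-1}(M^{-\top}\zeta^m)_1$.

\emph{Step 3: maximizing over the controls.} Fix $t_1\in(0,T]$ and $A>r^\alpha\sup_{\phi\in\cK}\|G_{\phi,r}\|_\infty$. Let $\tau_1=\tau_*\wedge(t_1r^{-\alpha})$ and
\[
W_B(\tau)=\exp\Bigl(-\int_0^\tau p(M_B(\tau'))\,\d\tau'\Bigr).
\]
We claim that
\begin{equation}\label{eq:claim}
\|U(t_1,\cdot,I)\|_\infty\leq\sup_B\,W_B(\tau_1)\bigl\|U(t_1-\tau_1r^\alpha,\cdot,M_B(\tau_1))\bigr\|_\infty+A\tau_* .
\end{equation}
For $\eps\geq0$, $\tau\in[0,\tau_1]$, $x\in\mR^N$ and a control $B$, consider
\[
\Phi_\eps(\tau,x,B)=W_B(\tau)\,\bigl|U(t_1-\tau r^\alpha,x,M_B(\tau))\bigr|+A\tau-\eps\psi(x).
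\]
For $\eps>0$ this function has a maximum point $(\tau,x,B)$, by compactness of the set of controls. To prove \eqref{eq:claim} it is enough to show that $\tau=\tau_1$ for all small $\eps$.

Suppose instead that $\tau<\tau_1$ along a sequence $\eps\to0$. Write $t=t_1-\tau r^\alpha>0$, $M=M_B(\tau)$, $W=W_B(\tau)$ and $v=U(t,\cdot,M)$. Changing the sign of $(u,h)$ if needed, we may assume $v(x)\geq0$. Note that $W\leq1$, and that $W^{-1}$ and $M^{\pm1}$ are bounded independently of $\eps$. Since $\sup\Phi_\eps\to\sup\Phi_0$ and $\psi\geq 0$,
\[
W\bigl(\|v\|_\infty-v(x)\bigr)\leq\sup\Phi_0-\sup\Phi_\eps=o(1).
\]
Moreover, $v-\eps W^{-1}\psi$ has a global maximum at $x$. Consequently
\begin{equation}\label{eq:atmax}
F(t,x)\cdot\nabla v(x)=o(1),\qquad -r^\alpha Lv(x)\geq p(M)v(x)-o(1).
\end{equation}
The first relation follows from \eqref{eq:psi}. The second follows from Lemma \ref{lem:angular} if $p(M)>0$, and from \eqref{eq:psi} if $p(M)=0$.

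Now let $\tilde B$ be the control that equals $B$ on $[0,\tau]$ and equals the constant matrix $B^F(t,x)$ afterwards. The point $(\tau,x,\tilde B)$ is also a maximum point. So the right derivative of $\Phi_\eps(\cdot,x,\tilde B)$ at $\tau$ is non-positive. Using \eqref{eq:U} and \eqref{eq:atmax}, we find
\begin{align*}
0&\geq W\bigl(-p(M)U-r^\alpha\p_tU+D_{B^F(t,x)}U\bigr)+A\\
&=W\bigl(-p(M)v+r^\alpha(\lambda v-Lv-F\cdot\nabla v-G_{\phi,r})\bigr)+A\\
&\geq A-r^\alpha\sup_{\phi\in\cK}\|G_{\phi,r}\|_\infty-o(1).
\end{align*}
This contradicts the choice of $A$, and \eqref{eq:claim} is proved.

\emph{Step 4: summation.} If $\tau_1<\tau_*$, then $t_1-\tau_1r^\alpha=0$, and we apply \eqref{eq:poly} to $f$. If $\tau_1=\tau_*$, then $W_B(\tau_*)\leq\e^{-c_0c_1\tau_*}$ for every $B$ by Lemma \ref{lem:obs}. In that case, by \eqref{eq:poly}, the sum over $m$ of the suprema in \eqref{eq:claim} is at most
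\[
C\tau_*^{(n-1)(N+s)}\e^{-c_0c_1\tau_*}\,r^s\|u\|_{T,s}.
\]
We fix $\tau_*$ so large that the factor in front of $r^s\|u\|_{T,s}$ is at most $1/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:schauder}}

We prove an estimate that serves for both theorems. The $y_k$-derivatives of the kernel of $\Delta_j$ have zero integral in $y_k$, so {\bf(B)} gives
\begin{equation}\label{eq:gradF}
\|\Delta_j\nabla_kF_i\|_\infty\leq C2^{ja_k(1-\beta_{ik})},\qquad i\leq k,\quad j\geq0.
\end{equation}
The other blocks of $\nabla F$ are bounded. Put $\gamma_0=\max_ia_i(1-\beta_{ii})$. Under \eqref{eq:weak} we have $0\leq\gamma_0<\alpha$.

\begin{proposition}\label{prop:apriori}
Assume {\bf(A)}--{\bf(C)}, \eqref{eq:weak}, and one of the following:
\begin{itemize}
\item[(I)] $z_0=\infty$, the hypotheses of Theorem \ref{thm:schauder} hold, and $s=\alpha+\beta$;
\item[(II)] $z_0\leq1$, $z_0\Lip_x(\sigma)\leq1/2$, and $\gamma_0\vee(\alpha-1)<s<\alpha\wedge1$.
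\end{itemize}
Then there are $\lambda_0$ and $C$ such that every smooth solution of \eqref{eq:PDE} with $\lambda\geq\lambda_0$ satisfies
\begin{equation}\label{eq:apriori}
\|u\|_{T,s}\leq C\bigl(\|f\|_s+\|h\|_{T,s-\alpha}\bigr).
\end{equation}
Moreover, for all $\bar s<s$ and $\eps>0$ there is $\lambda_1$ such that, if $f=0$ and $\lambda\geq\lambda_1$,
\begin{equation}\label{eq:small}
\|u\|_{T,\bar s}\leq\eps\|h\|_{T,s-\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
We first claim that there is $s'\in(0,s)$ such that
\begin{equation}\label{eq:comm}
\|I_{\phi,r}\|_\infty+\|J_{\phi,r}\|_\infty\leq Cr^{s-\alpha}\|u\|_{T,s'},\qquad r=2^{-j},\quad j\geq0,
\end{equation}
uniformly over any bounded set of Schwartz functions $\phi$ with spectra in a fixed ball. In Steps 1 and 2 we omit $t$, and $s'$ is any number sufficiently close to $s$ from below.

\emph{Step 1: the drift.} By {\bf(B)}, for all $y$,
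\[
|R_i(x,y)|\leq C\1_{\{i\geq2\}}|y_{i-1}|^{1+\beta_0}+C\sum_{k\geq i}\bigl(|y_k|^{\beta_{ik}}+|y_k|\bigr).
\]
In view of \eqref{eq:weak} and $a_{i-1}=a_i-\alpha$, there is $\eps_0>0$ such that
\begin{equation}\label{eq:R}
\int\bigl(|\phi_r|+r^{a_i}|\nabla_i\phi_r|\bigr)(y)\,|R_i(x,y)|\,\d y\leq Cr^{a_i-\alpha+\eps_0}.
\end{equation}
Split $u=S_ju+u^\sharp$. If $s<a_i$, then by \eqref{eq:bern} and \eqref{eq:R} the term $R_i\cdot\nabla_iS_ju$ contributes at most $Cr^{s'-\alpha+\eps_0}\|u\|_{s'}$ to $I_{\phi,r}$. The only remaining possibility is $i=1$ in case (I). There $\int|\phi_r||R_1|\,\d y\leq Cr^\beta=Cr^{s-\alpha}$, and $\|\nabla_1S_ju\|_\infty\leq C\|u\|_{s'}$ because $s'>1$.

For $u^\sharp$ we integrate by parts. Since $B^F$ has zero trace, its contribution equals
\[
-\int\nabla\phi_r(y)\cdot R(x,y)\,u^\sharp(x+y)\,\d y-\sum_{l>j}\int\phi_r(y)\,(\dv F\cdot\Delta_lu)(x+y)\,\d y .
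\]
The first term is at most $Cr^{s'-\alpha+\eps_0}\|u\|_{s'}$ in modulus, again by \eqref{eq:bern} and \eqref{eq:R}. The spectrum of $\phi_r$ lies in $\{|\xi|_a\leq C2^j\}$. So in the $l$-th term of the sum we may replace $\dv F$ by $S_{l+l_0}\dv F$, with a fixed $l_0$. Choose $\gamma\in(\gamma_0,s\wedge\alpha)$. By \eqref{eq:gradF}, $\|S_{l+l_0}\dv F\|_\infty\leq C2^{l\gamma}$. For $s'>\gamma$ the sum is thus bounded by
\[
C\sum_{l>j}2^{l(\gamma-s')}\|u\|_{s'}\leq Cr^{s'-\gamma}\|u\|_{s'}.
\]
This proves \eqref{eq:comm} for $I_{\phi,r}$, as soon as $s-s'\leq\eps_0\wedge(\alpha-\gamma)$.

\emph{Step 2: the noise.} In case (I), $J_{\phi,r}=0$. In case (II), fix $x$ and $|z|\leq z_0$, and put
\[
g_0=\iota\sigma(x)z,\qquad g(y)=\iota\bigl(\sigma(x+y)-\sigma(x)\bigr)z .
\]
Then $g(0)=0$ and $|\nabla g|\leq(K|z|)\wedge\frac12$. We have $J_{\phi,r}(x)=\int_{|z|\leq z_0}T_zu\,\nu(\d z)$, where
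\[
T_zv=\int\phi_r(y)\Bigl[v(x+g_0+y+g(y))-v(x+g_0+y)-\1_{\{\alpha\geq1\}}\,g(y)\cdot\nabla v(x+y)\Bigr]\d y .
\]
The maps $\Psi_\theta(y)=y+\theta g(y)$, $0\leq\theta\leq1$, are uniformly bi-Lipschitz diffeomorphisms. They fix the origin and change only the first block. Since $\int|y||\nabla_1\phi_r|\,\d y\leq C$, it follows that
\begin{equation}\label{eq:L1}
\bigl\|\phi_r-(\phi_r\circ\Psi_1)\det\nabla\Psi_1\bigr\|_{L^1}+\|\dv(\phi_rg)\|_{L^1}+\|\phi_rg\|_{L^1}\leq C|z|.
\end{equation}
We substitute $y\mapsto\Psi_1(y)$ in the second term of $T_zv$ and integrate by parts in the third. This gives
\begin{equation}\label{eq:T0}
|T_zv|\leq C|z|\,\|v\|_\infty .
\end{equation}
For $\alpha<1$ this bound is $\nu$-integrable. For $\alpha\geq1$ we write
\[
T_zv=\int_0^1\!\!\int\phi_r(y)\,g(y)\cdot\bigl[(\nabla v)(x+g_0+\Psi_\theta(y))-\nabla v(x+y)\bigr]\d y\,\d\theta .
\]
Let $H_\theta(y)=v(x+g_0+\Psi_\theta(y))-v(x+y)$. Then $|H_\theta|\leq C|z|\|\nabla_1v\|_\infty$, and the first block of the bracket equals $\nabla_1H_\theta+O(|z|\|\nabla_1v\|_\infty)$. An integration by parts and \eqref{eq:L1} give
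\begin{equation}\label{eq:T1}
|T_zv|\leq C|z|^2\|\nabla_1v\|_\infty .
\end{equation}
Take $l\geq0$ with $2^{-l-1}<|z|\leq2^{-l}$. Apply \eqref{eq:T0} to $u-S_lu$ and \eqref{eq:T1} to $S_lu$. By \eqref{eq:bern}, $|T_zu|\leq C|z|^{1+s'}\|u\|_{s'}$, which is $\nu$-integrable for $s'>\alpha-1$. For all $\alpha$ we have thus shown $|J_{\phi,r}|\leq C\|u\|_{s'}$. Since $s<\alpha$ and $r\leq1$, this completes the proof of \eqref{eq:comm}.

\emph{Step 3: conclusion.} Write $\mathsf U=\|u\|_{T,s}$, which is finite, and $\mathsf H=\|h\|_{T,s-\alpha}$. The spectra of the functions in $\cK$ lie in a fixed annulus. Hence the term of $G_{\phi,r}$ that contains $h$ is bounded by $Cr^{s-\alpha}\mathsf H$, whatever the sign of $s-\alpha$. Lemma \ref{lem:moving} and \eqref{eq:comm} yield
\begin{equation}\label{eq:high}
2^{js}\|\Delta_ju\|_\infty\leq\tfrac14\mathsf U+C\bigl(\|f\|_s+\mathsf H+\|u\|_{T,s'}\bigr),\qquad j\geq j_0 .
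\end{equation}

For arbitrary $j\geq0$, write the kernel of $\Delta_j$ as $\phi_r$ with $r=2^{-j}$. Then $v=\Delta_ju$ solves
\[
\p_tv+\lambda v-Lv-F\cdot\nabla v=G_{\phi,r}-\int B^F(t,x)y\cdot\nabla\phi_r(y)\,u(t,x+y)\,\d y .
\]
By \eqref{eq:comm}, the right-hand side is bounded by $C_j(\mathsf H+\mathsf U)$. Evaluate this equation at a maximum point of $\pm v-\eps\psi$ and let $\eps\to0$. For every integer $j_1\geq j_0$ we obtain
\begin{equation}\label{eq:low}
2^{js}\|\Delta_ju\|_\infty\leq\|f\|_s+C_{j_1}\lambda^{-1}(\mathsf H+\mathsf U),\qquad j\leq j_1 .
\end{equation}
Consequently, for any $\bar s<s$,
\begin{equation}\label{eq:interp}
\|u\|_{T,\bar s}\leq2^{-j_1(s-\bar s)}\mathsf U+\|f\|_s+C_{j_1}\lambda^{-1}(\mathsf H+\mathsf U).
\end{equation}
Insert \eqref{eq:interp} with $\bar s=s'$ into \eqref{eq:high}, and use \eqref{eq:low} for $j<j_0$. Taking first $j_1$ and then $\lambda$ large gives $\mathsf U\leq\frac12\mathsf U+C(\|f\|_s+\mathsf H)$, which is \eqref{eq:apriori}. Finally, \eqref{eq:small} follows from \eqref{eq:apriori} and \eqref{eq:interp}, again by taking first $j_1$ and then $\lambda$ large.
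\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schauder}]
The function $\e^{-\lambda_0t}u$ solves \eqref{eq:PDE} with $\lambda+\lambda_0$ and $\e^{-\lambda_0t}h$ in place of $\lambda$ and $h$. Apply case (I) of Proposition \ref{prop:apriori}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We use Zvonkin's transformation \cite{Zvo74}, in the form developed for jump noise in \cite{Pri12,CZZ21}. The new ingredient is the gradient bound \eqref{eq:grad}.

\begin{proof}
Fix $T>0$ and a starting point $x_0$, and let $z_0=1/(2K)$. Let $\cN$ be the jump measure of $Z$ and $\tilde\cN$ its compensated version. Adding a linear function of $t$ to $Z$ changes $F_1$ by a bounded function that is Lipschitz in $x$. We may therefore enlarge $K$, keep $z_0$, and assume that
\[
\d Z_t=\int_{|z|\leq z_0}z\,\tilde\cN(\d t,\d z)+\int_{|z|>z_0}z\,\cN(\d t,\d z)+\ell\,\d t .
\]
Here $\ell=\int_{|z|\leq z_0}z\,\nu(\d z)$ if $\alpha<1$, and $\ell=0$ if $\alpha\geq1$.

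Condition \eqref{eq:strong} implies \eqref{eq:weak}. It also allows us to choose $\gamma$, $s$ and $\bar s$ with
\[
(\alpha-1)\vee\max_{i\leq k}a_k(1-\beta_{ik})<\gamma<\frac\alpha2<\bar s<s:=\alpha-\gamma .
\]
We are then in case (II) of Proposition \ref{prop:apriori}.

\emph{Step 1: approximation.} The map $t\mapsto(F,\sigma)(t,\cdot)$ is measurable with values in the separable space of continuous functions under locally uniform convergence. On $[0,T]$ it is thus the limit in measure of left-continuous step functions with values in its range. We mollify these step functions in $x$ and obtain coefficients $(F^m,\sigma^m)$, $m\in\mathbb N$, whose spatial derivatives of every positive order are bounded.

These coefficients satisfy {\bf(B)} and {\bf(C)} uniformly in $m$. Indeed, the sets $\cE_i$ are convex, and a sufficiently fine mollification of the Lipschitz matrix $\sigma$ remains uniformly invertible. Mollification does not increase $\Lip_x(\sigma)$. Put $(F^\infty,\sigma^\infty)=(F,\sigma)$. By dominated convergence, for every $\varrho>0$,
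\[
\eps_m(\varrho):=\int_0^T\sup_{|x|\leq\varrho}\bigl(|F^m-F|^2+|\sigma^m-\sigma|^2\bigr)(t,x)\,\d t\longrightarrow0 .
\]
For finite $m$, let $X^m$ be the strong solution from $x_0$ with coefficients $(F^m,\sigma^m)$.

\emph{Step 2: the gradient bound.} Fix a finite $m$ and put $h=F^m-S_0F^m$. This function is bounded. By \eqref{eq:gradF}, uniformly in $m$,
\begin{equation}\label{eq:data}
\|\nabla F^m\|_{T,-\gamma}+\|\nabla h\|_{T,-\gamma}+\|\nabla S_0F^m\|_\infty\leq C .
\end{equation}
Let $L^m$ be the operator \eqref{eq:L} with coefficient $\sigma^m$, and let $u$ be the $\mR^N$-valued solution of
\begin{equation}\label{eq:zvonkin}
\p_tu+L^mu+F^m\cdot\nabla u-\lambda u=-h,\qquad u(T)=0 .
\end{equation}
It is given by the Feynman--Kac formula. The coefficients are smooth in $x$ and piecewise constant in $t$, and the jumps are bounded. By the differentiability of stochastic flows \cite[Chapters 3 and 4]{Kun19}, $u$ and all its spatial derivatives are bounded, continuous and piecewise $C^1$ in $t$.

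Let $\p$ be any first-order spatial derivative. Then $w=\p u$ solves \eqref{eq:zvonkin} with $h$ replaced by
\[
\tilde h=\p h+\p F^m\cdot\nabla u+\int_{|z|\leq z_0}(\p\sigma^m)z\cdot\bigl[\nabla_1u(x+\iota\sigma^mz)-\1_{\{\alpha\geq1\}}\nabla_1u(x)\bigr]\nu(\d z).
\]
The integral is bounded by $C\|\nabla u\|_{T,\bar s}$. To see this, use $\int_{|z|\leq1}|z|\nu(\d z)<\infty$ when $\alpha<1$, and $1+\bar s>\alpha$ when $\alpha\geq1$. Since $\gamma<\bar s$, \eqref{eq:product} and \eqref{eq:data} give
\[
\|\tilde h\|_{T,-\gamma}\leq C\bigl(1+\|\nabla u\|_{T,\bar s}\bigr).
\]
Reverse time, and take the left-continuous versions of the reversed step functions. Each component of $w$ is then a smooth solution of an equation of the form \eqref{eq:PDE} with $f=0$. As $s-\alpha=-\gamma$, \eqref{eq:small} gives $\|\nabla u\|_{T,\bar s}\leq C\eps(1+\|\nabla u\|_{T,\bar s})$ for $\lambda\geq\lambda_1(\eps)$. Hence we can fix $\lambda$, independently of $m$, such that
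\begin{equation}\label{eq:grad}
\|\nabla u\|_\infty\leq\frac12,\qquad|\nabla u(t,x+\iota z)-\nabla u(t,x)|\leq C|z|^{\bar s}.
\end{equation}

\emph{Step 3: the transformed equation.} Put $\Xi_t(x)=x+u(t,x)$. By \eqref{eq:grad},
\begin{equation}\label{eq:bilip}
\tfrac12|x-x'|\leq|\Xi_t(x)-\Xi_t(x')|\leq\tfrac32|x-x'| .
\end{equation}
Fix $\varrho>1+|x_0|$ and define
\begin{align*}
g(t,x,z)&=\Xi_t(x+\iota\sigma^m(t,x)z)-\Xi_t(x),\\
b(t,x)&=\bigl(S_0F^m+\lambda u+\iota\sigma^m\ell\bigr)(t,x)+\int_{z_0<|z|\leq\varrho}g(t,x,z)\,\nu(\d z).
\end{align*}
By \eqref{eq:grad} and {\bf(C)}, $|\nabla_xg|\leq C(|z|^{\bar s}+|z|)$. Since $2\bar s>\alpha$, this and \eqref{eq:data} give, uniformly in $m$,
\begin{equation}\label{eq:lip}
|b(t,x)-b(t,x')|^2+\int_{|z|\leq\varrho}|g(t,x,z)-g(t,x',z)|^2\nu(\d z)\leq C_\varrho|x-x'|^2 .
\end{equation}

Let $l\in\mathbb N\cup\{\infty\}$. When $l=\infty$, $X^\infty$ denotes an arbitrary solution of \eqref{eq:SDE} from $x_0$, and the $X^m$ are constructed on its probability space from the same $Z$. Let $\vartheta$ be the minimum of $T$, the first time at which $|X^l|\vee|X^m|>\varrho$, and the first time at which $Z$ has a jump larger than $\varrho$. If such a jump occurs at time $\vartheta$, we remove it from both processes. It\^o's formula and \eqref{eq:zvonkin} give, on $[0,\vartheta]$,
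\[
\d\,\Xi_t(X^l_t)=\bigl(b(t,X^l_t)+e_t\bigr)\d t+\int_{|z|\leq\varrho}\bigl(g(t,X^l_{t-},z)+e'_t(z)\bigr)\tilde\cN(\d t,\d z).
\]
The errors $e$ and $e'$ come from replacing $(F^l,\sigma^l)$ by $(F^m,\sigma^m)$, and they vanish for $l=m$. By the mean value theorem and \eqref{eq:grad}, the integrand of $(L^l-L^m)u$ is at most $C|\sigma^l-\sigma^m|$ times $|z|$ if $\alpha<1$, and times $|z|^{1+\bar s}$ if $\alpha\geq1$. Therefore
\[
|e_t|\leq C_\varrho\bigl(|F^l-F^m|+|\sigma^l-\sigma^m|\bigr)(t,X^l_t),\qquad
|e'_t(z)|\leq C|z|\,|\sigma^l-\sigma^m|(t,X^l_{t-}).
\]
Subtract the equations for $X^l$ and $X^m$. From \eqref{eq:bilip}, \eqref{eq:lip}, Doob's inequality and Gronwall's lemma we obtain
\begin{equation}\label{eq:cauchy}
\mE\sup_{t<\vartheta}|X^l_t-X^m_t|^2\leq C_{\varrho,T}\bigl(\eps_l(\varrho)+\eps_m(\varrho)\bigr).
\end{equation}

\emph{Step 4: conclusion.} The drifts $F^m$ have uniformly linear growth and the matrices $\sigma^m$ are uniformly bounded. So the random variables $\sup_{t\leq T}|X^m_t|$, $m\leq\infty$, are bounded in probability. Hence $\mP(\vartheta<T)\to0$ as $\varrho\to\infty$, uniformly in $l$ and $m$.

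By \eqref{eq:cauchy} with finite $l$, the sequence $X^m$ converges in probability, uniformly on $[0,T]$, to a c\`adl\`ag process $X$ adapted to the completed filtration of $Z$. Since $\eps_m(\varrho)\to0$ and the coefficients are continuous in $x$, we can pass to the limit in the equation. Thus $X$ is a strong solution of \eqref{eq:SDE}. By \eqref{eq:cauchy} with $l=\infty$, every solution from $x_0$ driven by $Z$ coincides with $\lim_mX^m$ on $[0,T]$. This is pathwise uniqueness. As $T$ was arbitrary, the theorem is proved.
\end{proof}

\end{document}
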